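\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\isom}{\operatorname{isom}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\orb}{\mathcal{O}}

\begin{document}

\title{Involutions and isotopies of elliptic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic $3$-manifold $M$, the map
$\pi_0(\Isom(M))\to\pi_0(\Diff(M))$ is an isomorphism. We give a short
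proof of this theorem of McCullough, starting from Cerf's theorem on $S^3$
and general results on $3$-manifolds with boundary. It uses no Ricci flow,
no classification of Heegaard splittings, and none of the earlier
computations for particular families of manifolds. We also recover the
groups $\Isom(M)$ by a brief argument.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be an elliptic $3$-manifold, that is, the quotient of the round
$3$-sphere by a finite group of isometries acting freely.
McCullough~\cite{M} determined $\Isom(M)$ and showed that its inclusion
into $\Diff(M)$ is bijective on path components. His proof compares the
list of isometry groups, family by family, with mapping class groups
obtained by several different methods \cite{A,BO,B,C,HR,R,RB}. Bamler and
Kleiner \cite{BK1,BK2} later proved the much stronger statement that the
inclusion is a homotopy equivalence. Their argument is uniform, but it
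rests on the existence, uniqueness and stability of Ricci flow through
singularities. See~\cite{Survey} for a recent survey.

We prove McCullough's theorem (theorem~\ref{thm:main}) without computing
either group. If $M$ is not a lens space, it suffices to show that any two
circle actions on $M$ are conjugate by an isotopy. Thin position puts an
orbit of each action on a fixed Heegaard surface of genus~$2$. The
hyperelliptic involution $\tau$ preserves every curve on that surface up to
isotopy, so it can be made to normalize both actions. The elements of
order~$2$ in the two circles are then symmetries of the link $\Fix(\tau)$.
In the main case this link is hyperbolic, so they can be made to generate a
finite dihedral group, and from this we deduce that they are conjugate by
an isotopy. Their fixed sets are unions of orbits, and a circle action is
determined by one orbit. For lens spaces, the thin position step alone does
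the work.

The outside results on which this depends are stated in
section~\ref{sec:exteriors}. One is Cerf's theorem, which is the case
$M=S^3$. As in~\cite{M}, it is quoted and not reproved. The others are
standard theorems on Seifert and hyperbolic manifolds with nonempty
boundary, the deepest being Thurston's hyperbolization in the Haken case.
They say nothing about isotopies of closed manifolds.

The closest earlier work is that of Boileau and Otal~\cite{BO}. The idea
of pushing a fiber onto a Heegaard surface is theirs (see also~\cite{MoS}),
and proposition~\ref{prop:level} is a version of their result, proved here
in full using Gabai's thin position~\cite{G}. They go on to analyze the
splittings of genus~$2$, which we do not need to do. The passage from
genus~$2$ to symmetries of links goes back to Birman and Hilden~\cite{BH}.
The geometry of the link exterior was applied to spherical orbifolds in
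\cite{CZ,MeS}. The dihedral argument is a familiar one in finite group
theory~\cite{BF}, and for lens spaces we follow Bonahon's plan of making
the Heegaard torus invariant~\cite{B}. What appears to be new is the
comparison of two circle actions through their involutions, which allows
one to stop as soon as a single orbit lies on the surface.

Section~\ref{sec:groups} derives the list of isometry groups of~\cite{M};
other calculations appear in \cite{KM,MeS}. The proof of
theorem~\ref{thm:main} does not use it.

\section{Isometries}
\label{sec:isometries}

All maps and actions are smooth. We write $M=S^3/G$, and $\isom(M)$ for the
identity component of $\Isom(M)$. After conjugation in $\Or(4)$ we may
assume that $G\subset\Un(2)$ \cite[\S4]{Scott}. A \emph{circle} on a
manifold is a group of diffeomorphisms given by an effective action
of~$S^1$, and its \emph{half-turn} is its element of order~$2$. The scalar
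matrices induce the \emph{Hopf circle} $S_0\subset\isom(M)$.

\subsection{The identity component}

\begin{lemma}
\label{lem:identity}
An isometry of $M$ that is homotopic to the identity lies in $\isom(M)$. If
$G$ is not cyclic, then $\isom(M)$ is $\SO(3)$ when $G\subset\SU(2)$, and
is $S_0$ otherwise. In both cases, any two involutions in $\isom(M)$ are
conjugate in $\isom(M)$.
\end{lemma}

\begin{proof}
An isometry homotopic to the identity lifts to the centralizer $Z$ of $G$
in $\SO(4)$. We check that $Z$ is connected, so that $\isom(M)=Z/(Z\cap
G)$. If $\abs{G}\leq2$, then $Z=\SO(4)$. If $G$ is cyclic of larger order,
then $\R^4$ is a sum of two irreducible planes, and $Z$ is isomorphic to
$\Un(1)\times\Un(1)$ or $\Un(2)$. If $G$ is not cyclic, it cannot act
freely on $S^0$ or $S^1$, so $\R^4$ is irreducible. By Schur's lemma the
commuting algebra is $\C$ or the quaternions, the latter exactly when
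$G\subset\SU(2)$. So $Z$ is $S^1$ or $S^3$, and in the second case
$Z\cap G=\{\pm1\}$.
\end{proof}

\subsection{Circles and round metrics}
\label{sec:metrics}

Suppose that $G$ is not cyclic, and hence not abelian. Let $S$ be any
circle on $M$. It has no fixed point, since otherwise $G$ would act freely
on the fixed set of the lifted action, which is a circle by Smith theory.
So $S$ defines a Seifert fibering $p\colon M\to\orb$ over an orientable
orbifold. The orbifold group of $\orb$ is the quotient of $G$ by a central
subgroup, so it is finite and not cyclic. Therefore $\orb$ is a spherical
orbifold with three cone points, one of which has order~$2$. In particular,
\emph{the fixed set of the half-turn of $S$ is a nonempty finite union of
orbits}.

If $\theta$ is a connection form for $S$, then $d\theta$ descends to
$\orb$, where its integral is a fixed multiple of the Euler number $e$.
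Since $H^1(M;\R)=0$, we have $e\neq0$. Call a metric on $M$ \emph{adapted}
to $S$ if it has the form
\[
p^*b+\ell^2\theta^2,\qquad \ell\,d\theta=\pm2\,p^*(\mathrm{area}_b),
\]
where $b$ is a metric of curvature $4$ on $\orb$, $\theta$ is a connection
form, and $\ell>0$ is constant. Locally these are the data of the Hopf
fibration, so an adapted metric has curvature~$1$. The given metric of $M$
is adapted to~$S_0$.

\begin{lemma}
\label{lem:adapted}
Let $G$ be noncyclic, and let $S$ be a circle on $M$.
\begin{enumerate}
\item[(a)] An involution that normalizes $S$ preserves an adapted metric.
\item[(b)] A diffeomorphism that normalizes $S_0$ is isotopic, through such
diffeomorphisms, to an isometry of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), call the involution $\rho$. By uniformization, $\orb$ has a
$\rho$-invariant metric $b$ of curvature~$4$. Adding a $1$-form from $\orb$
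to any connection form, we obtain one, $\theta$, whose curvature is a
constant multiple of $\mathrm{area}_b$. Replace $\theta$ by
$\frac12(\theta\pm\rho^*\theta)$, with the sign $+$ if $\rho$ commutes with
$S$ and $-$ if it inverts $S$. Since $e\neq0$, we can then choose~$\ell$.

For (b), the pullback of the metric of $M$ is again adapted, so it is
enough to join two adapted metrics, with data $(b,\theta,\ell)$ and
$(b',\theta',\ell')$, by an equivariant isotopy. A diffeomorphism between
spherical $2$-orbifolds is isotopic to an isometry (an elementary proof is
in \cite[Proposition~2.2]{DL}). Lifting such an isotopy horizontally, we
may assume that $b=b'$. Integration over $\orb$ then gives $\ell=\ell'$ and
$d\theta=d\theta'$. Since $H^1(\orb;\R)=0$, we have $\theta'=\theta+p^*du$
for a function $u$ on $\orb$. The isotopy $x\mapsto e^{itu(p(x))}x$, $0\leq
t\leq1$, pulls $\theta$ back to~$\theta'$.
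\end{proof}

\subsection{The groups $\Isom(M)$}
\label{sec:groups}

For the lens space $L(m,q)$, the group $G$ is generated by
$\operatorname{diag}(\zeta,\zeta^q)$ with $\zeta=e^{2\pi i/m}$. Put
\[
\Gamma=\Z^2+\Z\cdot\tfrac1m(1,q)\subset\R^2 .
\]
The eight signed permutation matrices act on $\C^2$ by exchanging and
conjugating the coordinates. Those that normalize $G$ form the stabilizer
$W$ of $\Gamma$.

For noncyclic $G$, let $P$ be the group of permutations of the three
exceptional orbits of $S_0$ that preserve their Seifert invariants
$\beta_i/\alpha_i\in\Q/\Z$.

\begin{theorem}
\label{thm:groups}
If $G$ is not cyclic, then $\Isom(M)$ is $\SO(3)\times P$ when
$G\subset\SU(2)$, and $\Or(2)\times P$ otherwise. The groups $P$, and the
isometry groups of the lens spaces, are listed in table~\ref{tab:groups}.
\end{theorem}

\begin{table}
\begin{small}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
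\hline
$M$&cone points of $\orb$&$P$\\
\hline\hline
quaternionic&$2,2,2$&$S_3$\\
prism&$2,2,n$ with $n>2$&$C_2$\\
tetrahedral, $9\nmid\abs{G}$&$2,3,3$&$C_2$\\
tetrahedral, $9\mid\abs{G}$&$2,3,3$&$1$\\
octahedral or icosahedral&$2,3,4$ or $2,3,5$&$1$\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|l|l|}
\hline
$m$, $q$&$\Isom(L(m,q))$\\
\hline\hline
$m\leq2$&$\Or(4)/G$\\
$m>2$, $q\equiv\pm1$&$(\Un(2)/C_m)\rtimes C_2$\\
$q^2\not\equiv\pm1$&$(\R^2/\Gamma)\rtimes C_2$\\
$q\not\equiv\pm1$, $q^2\equiv-1$&$(\R^2/\Gamma)\rtimes C_4$\\
$q\not\equiv\pm1$, $q^2\equiv1$, $k=2m$&$\Or(2)\times\Or(2)$\\
$q\not\equiv\pm1$, $q^2\equiv1$, $k=m$&
$(\Or(2)\times\Or(2))/\langle(-1,-1)\rangle$\\
\hline
\end{tabular}
\end{small}
\bigskip
\caption{Isometry groups. Congruences are modulo $m$, and
$k=\gcd(m,q-1)\gcd(m,q+1)$.}
\label{tab:groups}
\end{table}

\begin{proof}
\noindent{\sl Case I.} $G$ is not cyclic.

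Let $I$ be the normalizer of $S_0$ in $\Isom(M)$. An element of $I$ that
acts trivially on $\orb$ preserves $d\theta$, hence $\theta$, and so lies
in $S_0$. The orbifold $\orb$ is the double of a spherical triangle, and
its isometry group is the product of the $C_2$ that exchanges the faces
with the symmetry group of the triangle. Since $e\neq0$, Seifert's
classification~\cite{Orlik} shows that the permutations induced by
diffeomorphisms normalizing $S_0$ are those in $P$, and that each occurs
with either effect on the orientation of $\orb$. By
lemma~\ref{lem:adapted}(b), $I/S_0=C_2\times P$.

This group is generated by the exchange of faces and at most two
reflections of the triangle. Lift them to $r_0$ and $r_i$ in $I$. Any such
lift inverts $S_0$ and reflects a regular orbit over its mirror, so its
square, which lies in $S_0$, is trivial. Thus $S_0$ and $r_0$ generate
$\Or(2)$. The element $\gamma_i=r_0r_i$ commutes with $S_0$ and has square
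in $S_0$. Adjusting $r_i$ by an element of $S_0$, we make $\gamma_i^2=1$,
and then $\gamma_i$ commutes with $r_0$. If $P=S_3$, then
$(\gamma_1\gamma_2)^3\in S_0$ commutes with $r_0$, so it is $1$ or the
half-turn. In the latter case, multiply $\gamma_2$ by the half-turn. Now
the $\gamma_i$ generate a copy of $P$, and $I=\Or(2)\times P$.

If $\isom(M)=S_0$, then $I=\Isom(M)$. Otherwise $\isom(M)=\SO(3)$, which
has no center and no outer automorphisms. So $\Isom(M)=\SO(3)\times P'$ for
a finite group $P'$, and comparing centralizers of $S_0$ gives $P'\cong P$.

The orders of the cone points determine $P$, except when they are $2,3,3$.
Then $\abs{G}=144\abs{e}$ and $\pm e\equiv\frac12+\frac13(\beta_2+\beta_3)$
modulo~$1$, so $\beta_2\equiv\beta_3$ modulo~$3$ exactly when
$9\nmid\abs{G}$.

\smallskip
\noindent{\sl Case II.} $M=L(m,q)$.

We find the normalizer of $G$ in $\Or(4)$ and divide by $G$. If $m\leq2$,
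then $G$ is central. If $m>2$ and $q\equiv\pm1$, we may take $G$ to be
scalar, and its normalizer consists of the unitary and antiunitary maps.
Otherwise the two complex coordinate axes are the only invariant real
planes, and therefore $\Isom(M)=(\R^2/\Gamma)\rtimes W$.

The group $W$ contains $-1$ and does not contain
$\operatorname{diag}(1,-1)$. It contains the quarter turns exactly when
$q^2\equiv-1$, and the reflections in the two diagonals exactly when
$q^2\equiv1$. In the last case, the points of $\Gamma$ on the diagonals
generate a lattice $\Gamma_0$ with basis $(1,\pm1)/\gcd(m,q\mp1)$. It has
index $2m/k$, and $(\R^2/\Gamma_0)\rtimes W=\Or(2)\times\Or(2)$. The
subgroup $\Gamma/\Gamma_0$ is annihilated by $2$ and meets each factor
trivially, so it is trivial or generated by $(-1,-1)$.
\end{proof}

\section{Circle actions}
\label{sec:circles}

Call two diffeomorphisms, or two groups of diffeomorphisms,
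\emph{equivalent} if they are conjugate by a diffeomorphism isotopic to the
identity, and denote this by $\sim$. The members of a smooth path of
actions of a compact Lie group on a compact manifold are
equivalent~\cite{PS}. The aim of this section is
theorem~\ref{thm:circles}, which says that for noncyclic $G$ all circles on
$M$ are equivalent.

\subsection{Link exteriors}
\label{sec:exteriors}

We will use four known results. In them, $X$ is a compact, connected,
orientable $3$-manifold whose boundary is a nonempty union of tori. From
now on, all involutions preserve orientation.

\begin{enumerate}
\item[(C)] An orientation-preserving diffeomorphism of $S^3$ is isotopic to
the identity~\cite{C}. Consequently, a diffeomorphism of a ball or a solid
torus that is the identity on the boundary is isotopic to the identity
relative to the boundary.

\item[(S)] Suppose that $X$ has a circle without fixed points, and is not a
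solid torus or $T^2\times[0,1]$. Then all such circles are equivalent, and
every involution of $X$ normalizes one of them.

\item[(H)] If $X$ is hyperbolic, meaning that its interior has a complete
hyperbolic metric of finite volume, then there is a finite subgroup of
$\Diff(X)$ such that every involution of $X$ is equivalent to one of its
elements.

\item[(T)] If a finite group of orientation-preserving diffeomorphisms of
$S^3$ does not act freely, then the exterior of the singular set in the
quotient is Seifert fibered or hyperbolic.
\end{enumerate}

Statement (S) is usually given for fiberings. Their uniqueness up to
isotopy is due to Waldhausen; see \cite[Chapter~VI]{Jaco}. (The twisted
$I$-bundle over the Klein bottle has two fiberings, but only one with
coherently oriented fibers.) The fiber generates the center of $\pi_1(X)$,
so an invariant fibering with the same fiber subgroup exists by
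\cite[Theorem~2.2]{MS}; see also~\cite{To}. To pass to circles, traverse
the fibers at constant speed in a Riemannian metric, invariant if
necessary. A path of metrics gives a path of actions.

In (H), the finite subgroup is the isometry group. An involution preserves
some hyperbolic structure by Thurston's theorem for Haken orbifolds
\cite[Chapter~8]{BP} (a more general result is in~\cite{DL}), and any two
such structures are isotopic by Mostow--Prasad rigidity~\cite{P} and
Waldhausen's theorem~\cite{W}. In (T), the exterior is irreducible and
atoroidal by \cite[Theorem~2]{GL}, so Thurston's hyperbolization
theorem~\cite{T} applies; see \cite[\S1]{CZ}.

Let $\Lambda\subset M$ be a link, with tubular neighborhood $N$ and
exterior $X$. A compact Lie group of diffeomorphisms of $(M,\Lambda)$ has
an invariant tubular neighborhood of $\Lambda$. After moving this
neighborhood to $N$ by an isotopy, we can speak of the \emph{restriction}
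of the group to $X$.

\begin{lemma}
\label{lem:filling}
A compact Lie group acting on $X$ and preserving the set of meridian slopes
extends to an action on $(M,\Lambda)$. Two compact Lie groups of
diffeomorphisms of $(M,\Lambda)$ with equivalent restrictions to $X$ are
equivalent on $M$.
\end{lemma}

\begin{proof}
Choose an invariant collar of $\partial X$ and, by uniformization, an
invariant flat metric on $\partial X$. Give each component of $N$
coordinates $S^1\times D^2$, with core in $\Lambda$, that continue the
collar and are affine on the boundary. An affine map of the boundary that
preserves the meridian slope extends radially, as
\[
(z,w)\mapsto(az^{\pm1},a'z^jw)\quad\text{or}\quad
(z,w)\mapsto(az^{\pm1},a'z^j\overline{w}).
\]
This extends the action.

Every compact group acts in this way on an invariant tubular neighborhood,
as one sees by trivializing the normal bundle so that an invariant
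connection has constant coefficients. Since isotopies of $X$ extend to $M$,
it remains to compare two radial extensions of one action on $X$. Any two
choices of invariant collar and flat metric are joined by a path of such
choices. For a fixed choice, (C) shows that the coordinates are unique up
to the displayed maps and isotopy relative to $\partial N$. So the two
extensions are joined by a path of actions.
\end{proof}

\begin{lemma}
\label{lem:orbit}
Let $G$ be noncyclic, let $S$ be a circle on $M$, and let $K$ be a nonempty
finite union of its orbits.
\begin{enumerate}
\item[(a)] Every circle that preserves $K$ is equivalent to $S$.
\item[(b)] Every involution $\rho$ that preserves $K$ normalizes a circle
equivalent to~$S$.
\item[(c)] If moreover $\rho$ is isotopic to the identity, then it is
equivalent to the half-turn of~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is not cyclic, the exterior $X$ of $K$ is not a solid torus or
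$T^2\times[0,1]$. So (a) follows from (S) and lemma~\ref{lem:filling}.

By (S), the restriction of $\rho$ normalizes a circle on $X$. Extend the
compact group that they generate to $(M,K)$. The extended involution is
equivalent to $\rho$ by lemma~\ref{lem:filling}, and the extended circle is
equivalent to $S$ by (a). This proves (b).

For (c), we may now assume that $\rho$ normalizes $S$. By
lemma~\ref{lem:adapted}(a), both preserve a metric of curvature~$1$.
Lemma~\ref{lem:identity}, applied to this metric, shows that $\rho$ and the
half-turn lie in the identity component of its isometry group and are
conjugate there.
\end{proof}

\subsection{Orbits on Heegaard surfaces}

\begin{proposition}
\label{prop:level}
Let $S$ be a circle on $M$ without fixed points, whose orbit space is a
sphere. Suppose that it has three exceptional orbits, or else two of
different orders. If $\Sigma$ is a Heegaard surface of genus $1$ or $2$,
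then some orbit is isotopic to a curve in $\Sigma$. In genus~$1$, the orbit
can be taken to be exceptional.
\end{proposition}

\begin{proof}
Let $L$ be the union of the exceptional orbits, and assume that none of
them is isotopic into $\Sigma$. Choose an arc in the orbit space that
contains all the cone points and ends at two of them, and let $Y$ be its
preimage in $M$. Cutting $Y$ along $L$ gives a union $A$ of one or two
annuli. The interior of $A$ is embedded in $M-L$. Each boundary circle of
$A$ covers an exceptional orbit, with degree equal to its order
$\alpha\geq2$.

\smallskip
\noindent{\sl Step 1.} Thin position.

Let $h\colon M\to[0,1]$ be a sweepout. That is, the extreme levels are
spines of the two handlebodies, and the other levels $\Sigma_t$ form a
product family of surfaces isotopic to $\Sigma$. We require that $L$ miss
the spines and that $h|_L$ be a Morse function with distinct critical
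values. These values cut $(0,1)$ into intervals. If the levels in the
$i$-th interval meet $L$ in $n_i$ points, call $\sum2^{n_i}$ the
\emph{weight}. Choose $h$ of least weight.

There are consecutive critical values $c<d$ of $h|_L$ such that $c$ belongs
to a local minimum and $d$ to a local maximum. Let $n$ be the number of
points of $L$ on a level between them. After a small perturbation, the
critical points of $h|_A$ with values in $[c,d]$ are interior,
nondegenerate, and on distinct levels.

For a regular value $t\in(c,d)$ of $h|_A$, a \emph{cap} is a disk $D\subset
A$ that is cut off by an arc $\delta$ of $A\cap\Sigma_t$ and contains no
other such arc. It may contain closed curves of $A\cap\Sigma_t$. The cap is
\emph{upper} or \emph{lower} according as the arc $\lambda=D\cap\partial A$
lies above or below $\Sigma_t$. Since $\Sigma_t$ separates $M$, the arc
$\lambda$ maps homeomorphically to the closure of a component of
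$L-\Sigma_t$. So $D$ is embedded in $M$ and meets $L$ only in $\lambda$,
and an isotopy across $D$ replaces $\lambda$ by $\delta$.

\smallskip
\noindent{\sl Step 2.} No level has both an upper cap $D_+$ and a lower cap
$D_-$.

Suppose that $\Sigma_t$ has both. They can meet only at endpoints of
$\lambda_+$ and $\lambda_-$, so we may push $L$ across both. If
$\lambda_+$ and $\lambda_-$ share two endpoints in $M$, this moves a
component of $L$ into $\Sigma_t$, contrary to assumption. If they share
one, tilt the level arc $\delta_+\cup\delta_-$ so that it has no critical
point. If they share none, move $\delta_+$ slightly down, giving it one
maximum, and $\delta_-$ slightly up, giving it one minimum.

In the last two cases, the new link is contained in the old one outside a
thin neighborhood of $\Sigma_t$. At most three of the new intervals meet
$(c,d)$, and their levels meet the new link in at most $n-2$ points. Every
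other new interval contains an old one, over which the number of points has
not increased. Since $3\cdot2^{n-2}<2^n$, the weight has decreased, a
contradiction.

\smallskip
\noindent{\sl Step 3.} Some regular level in $(c,d)$ has no cap.

Consider the minimum of $h|_L$ at level $c$, and a boundary circle of $A$
covering its orbit. The $\alpha$ corresponding sheets of $A$ leave this
point in normal directions that are permuted by a rotation of order
$\alpha$, so these directions sum to zero. No sheet is tangent to the
level, and hence $h$ increases into one of them. This gives a lower cap
just above $c$. In the same way there is an upper cap just below~$d$.

Suppose that all regular levels have caps. By step~2, there is a critical
value $t\in(c,d)$ of $h|_A$ with a lower cap $D_-$ just below it and an
upper cap $D_+$ just above it, and neither cap persists across $t$. So both
$\delta_-$ and $\delta_+$ run into the critical point, which is a saddle.
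If only one arc of the lower level ran into the saddle, then $\delta_-$ and
$\delta_+$ would have the same endpoints in the limit. Then
$\lambda_-\cup\lambda_+$ would be a boundary circle of $A$ with only two
points on $\Sigma_t$. But a boundary circle that meets $\Sigma_t$ does so
in at least $2\alpha\geq4$ points.

So two arcs run into the saddle, and $A\cap\Sigma_t$ contains four edges
$\epsilon_1,\dots,\epsilon_4$ joining the saddle to $\partial A$. They can
be numbered cyclically so that, in the limit at level $t$,
\[
\delta_-=\epsilon_1\cup\epsilon_2,\qquad
\delta_+=\epsilon_2\cup\epsilon_3 .
\]
The limiting disks meet in $A$ exactly along $\epsilon_2$. Push $L$ across
$D_-$ and then across $D_+$. This replaces $\lambda_-\cup\lambda_+$ by
$\epsilon_1\cup\epsilon_3\subset\Sigma_t$. If this path is closed in $M$, a
component of $L$ lies in $\Sigma_t$. If not, tilting it reduces the weight
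as in step~2. Both are impossible.

\smallskip
\noindent{\sl Step 4.} A level $\Sigma_t$ without caps has genus $2$, and
contains a curve isotopic to a regular orbit.

Every arc of $A\cap\Sigma_t$ joins the two boundary circles of its annulus,
since otherwise an outermost arc would give a cap. Near $L$ the arcs are
transverse to the orbits, and an isotopy preserving $Y$ makes them
transverse everywhere. Let $X$ be a thin invariant neighborhood of $Y$.
Its complement is the interior of a solid torus $V$ whose core is a regular
orbit. The components of $\Sigma_t\cap X$ that contain arcs are transverse
to the orbits. There are at least two of them, say $F_1$ and $F_2$, because
$L$ crosses $\Sigma_t$ in both directions, while the direction in which the
orbits cross is constant on each component.

Each $F_i$ is a fiber of a fibration of $X$ over the circle, whose
monodromy is the periodic first return map. The quotient of $F_i$ by this
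map is a disk containing all the cone points. An orientation-preserving
periodic map of a planar surface extends to a rotation of the sphere, so
its quotient has at most two cone points, and they have the same order.
Hence $F_1$ and $F_2$ have positive genus. It follows that $\Sigma_t$ has
genus~$2$, and that $H_1(F_1)$ and $H_1(F_2)$ generate $H_1(\Sigma_t)$, and
therefore $H_1(M)$.

Intersection with $F_1$ is a surjection $\phi\colon H_1(X)\to\Z$ that
vanishes on $H_1(F_1)$ and $H_1(F_2)$. If $\mu$ is the meridian of $V$,
then $\phi$ induces a surjection $H_1(M)\to\Z/\phi(\mu)\Z$, and this must
be the zero map. So $\phi(\mu)=\pm1$. The components of $\partial F_1$ are
parallel essential curves in $\partial V$, so they are longitudes, and are
isotopic to the core of~$V$.
\end{proof}

\subsection{Uniqueness of the circle}

\begin{theorem}
\label{thm:circles}
If $G$ is not cyclic, then any two circles $S$ and $S'$ on $M$ are
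equivalent.
\end{theorem}

\begin{proof}
It suffices to prove that their half-turns $\sigma$ and $\sigma'$ are
equivalent. For then we may assume that $\sigma=\sigma'$, and apply
lemma~\ref{lem:orbit}(a) to $K=\Fix(\sigma)$.

Being Seifert fibered over a sphere with three cone points, $M$ has a
Heegaard surface $\Sigma$ of genus~$2$. The hyperelliptic involution of
$\Sigma$ extends to an involution $\tau$ of $M$ with nonempty fixed set and
quotient $S^3$~\cite{BH}. Every simple closed curve in $\Sigma$ is isotopic
to a $\tau$-invariant one~\cite{HS}. By proposition~\ref{prop:level},
$\tau$ preserves an orbit of a circle equivalent to $S$, and likewise for
$S'$. By lemma~\ref{lem:orbit}(b), we may assume that $\tau$ normalizes
both $S$ and $S'$. Then $\sigma$ and $\sigma'$ commute with $\tau$, so they
preserve the link $\Lambda=\Fix(\tau)$. Let $X$ be its exterior. Applying
(T) to the group generated by $G$ and a lift of $\tau$, we have two cases.

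\smallskip
\noindent{\sl Case I.} $X/\tau$ is Seifert fibered.

Since $S^3$ contains no Klein bottle, the base is orientable, and the
fibering comes from a circle. Lift this to $X$, and extend it to a circle
$S''$ on $(M,\Lambda)$ by lemma~\ref{lem:filling}. As $S''$ has no fixed
points, $\Lambda$ is a finite union of its orbits. By
lemma~\ref{lem:orbit}(c), both $\sigma$ and $\sigma'$ are equivalent to the
half-turn of~$S''$.

\smallskip
\noindent{\sl Case II.} $X/\tau$ is hyperbolic, and hence so is $X$.

By (H), the restrictions of $\sigma$ and $\sigma'$ are equivalent to two
involutions of $X$ that generate a finite group. These preserve the set of
meridian slopes, so the group extends to $M$. By lemma~\ref{lem:filling},
after replacing $S$ and $S'$ by equivalent circles, $\sigma$ and $\sigma'$
themselves generate a finite dihedral group. All of its elements are
isotopic to the identity, because the two generators are.

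If $\sigma\sigma'$ has odd order, then $\sigma$ and $\sigma'$ are conjugate
in this group, so $\sigma\sim\sigma'$. If it has order $2j$, then
$\rho=(\sigma\sigma')^j$ is an involution that commutes with both. So
$\rho$ preserves $\Fix(\sigma)$ and $\Fix(\sigma')$, which are nonempty
finite unions of orbits of $S$ and $S'$ respectively.
Lemma~\ref{lem:orbit}(c) gives $\sigma\sim\rho\sim\sigma'$.
\end{proof}

\section{Mapping class groups}
\label{sec:mapping}

We can now prove the main result, which is \cite[Theorem~3.1]{M}.

\begin{theorem}
\label{thm:main}
For every elliptic $3$-manifold $M$, inclusion induces an isomorphism
$\pi_0(\Isom(M))\to\pi_0(\Diff(M))$.
\end{theorem}

\begin{proof}
The map is injective by lemma~\ref{lem:identity}. Let $f$ be a
diffeomorphism of $M$, not necessarily preserving orientation. We show that
it is isotopic to an isometry. For trivial $G$ this is (C).

If $G$ is not cyclic, then $fS_0f^{-1}\sim S_0$ by
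theorem~\ref{thm:circles}. So $f$ is isotopic to a diffeomorphism that
normalizes $S_0$, and lemma~\ref{lem:adapted}(b) applies.

Finally, let $M=L(m,q)$ with $m\geq2$, and let
$\Gamma=\Z^2+\Z\cdot\frac1m(1,q)$. The torus $\abs{z}=\abs{w}$ in $S^3$
descends to a Heegaard torus $\Sigma=\R^2/\Gamma$, whose two meridians are
$(1,0)$ and $(0,1)$ in $H_1(\Sigma)=\Gamma$. The diagonal matrices give an
action of $\R^2/\Gamma$ on $M$. A primitive vector $(x,y)\in\Gamma$ with
$xy\neq0$ determines a circle for which the cores of the two solid tori are
orbits of orders $m\abs{x}$ and $m\abs{y}$. Choose the vector so that these
orders are distinct and greater than~$1$. By proposition~\ref{prop:level},
one of the cores, $K$, is isotopic into $f^{-1}(\Sigma)$. So we may assume
that $f(K)\subset\Sigma$.

The curve $f(K)$ is nontrivial in $\pi_1(M)$, so it winds $r\geq1$ and
$s\geq1$ times around the two solid tori. The fundamental group of its
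exterior is $\langle u,v\mid u^r=v^s\rangle$, which maps onto $C_r*C_s$.
But this exterior is a solid torus, so $r=1$ or $s=1$, and $f(K)$ is
isotopic to a core. By uniqueness of tubular neighborhoods, we may assume
that $f(\Sigma)=\Sigma$.

Now $f$ permutes the meridians up to sign, so it acts on $H_1(\Sigma)$ by a
signed permutation matrix preserving $\Gamma$. The corresponding exchange
and conjugation of coordinates in $\C^2$ normalizes $G$, and gives an
isometry of $M$ with the same action. Composing with its inverse, we may
assume that $f$ acts trivially on $H_1(\Sigma)$. Then $f$ preserves each
solid torus, and can be isotoped to be the identity on $\Sigma$. By (C), it
is isotopic to the identity.
\end{proof}

Each group in theorem~\ref{thm:groups} is a semidirect product of its
identity component with a finite group. So we also recover the realization
theorem of~\cite{M}: the homomorphism $\Isom(M)\to\pi_0(\Diff(M))$ has a
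section.

\end{document}
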